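\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{On Regular Trivial Deformations\\ for the Rational Calogero--Moser Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsiganov's trivial deformation of the canonical Poisson bracket for potentials of degree $-2$ is
polynomial in momenta, but its recursion operator yields only the Hamiltonian. For the rational
Calogero--Moser system of every irreducible finite Coxeter group we construct an explicit trivial
deformation, polynomial in momenta, whose recursion operator generates a complete set of commuting
integrals. For nonzero couplings we describe all polynomial deformations that generate these
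integrals, and prove that their least degree in momenta is the Coxeter number. We also treat the
rational Ruijsenaars--Schneider model and Tsiganov's noncommutative integrable three-particle
systems.
\end{abstract}

\noindent\emph{Key words:} bi-Hamiltonian geometry; Calogero--Moser systems; Coxeter groups;
noncommutative integrable systems

\noindent\emph{Mathematics Subject Classification:} 37J35; 53D17; 70H06; 20F55

\section{Introduction}

Let $M$ be a phase space of dimension $2n$ with canonical Poisson bivector $P$, so that a function
$f$ on $M$ generates the vector field $X_f=Pdf$. Any vector field $Y$ gives a bivector
\[
P'=\mathcal L_YP,\qquad [P,P']=0,
\]
which is called a trivial deformation of $P$. If in addition $[P',P']=0$, then the traces of the
powers of the recursion operator $N=P'P^{-1}$ are in involution. We call $P'$ \emph{regular} if
$\tr N,\dots,\tr N^n$ are functionally independent on a dense open set. A regular bivector thus
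produces an integrable system.

In \cite{ts13} Tsiganov took a natural Hamiltonian $H$ on $\mathbb R^{2n}$ and the vector field
\begin{equation}\label{Yts}
Y=(q\cdot p)\,PdH .
\end{equation}
He showed that the equation $[P',P']=0$ singles out the potentials that are homogeneous of degree
$-2$, and he found among them a family of noncommutative integrable three-particle systems. The
rational Calogero--Moser potentials belong to this class, see also \cite{mpt11,ts11}. The bivector
is explicit and quadratic in momenta. However, it has rank two, its recursion operator yields only
$H$, and the other integrals have to be found by different means.

For the root systems of type $A$ a regular bivector was found by Magri and Marsico \cite{mm96}. It
was studied further in \cite{aaj10,bf10,bt17,fm17}, and \cite{aaj10} also treats the
Ruijsenaars--Schneider model. This bivector is defined through the brackets of traces of matrices.
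In the physical variables it has been computed for two and three particles \cite{ar12,bf10}, and
already for two particles the momenta occur in its denominators. As far as we know, regularity and
polynomiality in momenta have not been obtained together for three or more particles, or for the
other root systems.

Our aim is to obtain both. We replace \eqref{Yts} by a sum of $n$ terms of the same kind,
\begin{equation}\label{Yintro}
Y=-\sum_{a,b=1}^n A_{ab}(I)\Bigl(q\cdot\frac{\partial I_a}{\partial p}\Bigr)PdI_b ,
\end{equation}
where $I_1=H,I_2,\dots,I_n$ are the standard commuting integrals. Up to a constant factor,
\eqref{Yts} is the case $A=\diag(1,0,\dots,0)$. We prove the following.
\begin{enumerate}\itemsep=0pt
\item[1)] For every irreducible finite Coxeter group and all couplings, the Saito metric provides a
matrix $A$ for which $P'$ is Poisson, regular and polynomial in momenta
(Proposition~\ref{main}).
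\item[2)] For nonzero couplings, every regular polynomial bivector that generates these integrals
comes from \eqref{Yintro}, up to a multiple of $P$ and a term built from the integrals alone
(Proposition~\ref{class}). Its least possible degree in momenta is the Coxeter number
(Proposition~\ref{degree}). So for $n\ge2$ no bivector of the degree used in \cite{ts13} can
generate these integrals.
\item[3)] For the rational Ruijsenaars--Schneider model with any number of particles, and for the
Calogero--Moser systems of rank two, there are explicit regular deformations that are also
preserved by the flow (Propositions~\ref{rs} and~\ref{dihedral}).
\item[4)] For any potential of degree $-2$, no homogeneous regular polynomial bivector generates
both $H$ and the Casimir function found in \cite{ts13} (Proposition~\ref{nogo}).
\end{enumerate}

The construction combines three known ingredients. The first is the lift of a Nijenhuis operator to
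the cotangent bundle \cite{imm00}. The second is the operator of multiplication by the Euler field
on the orbit space of a Coxeter group \cite{dub,saito}, which is a Nijenhuis operator, see
\cite{al13}. The third is the set of functions introduced by Wojciechowski \cite{woj} and extended
to Coxeter groups in \cite{cfs00}.

\section{Regular deformations on cotangent bundles}\label{sec2}

All objects below are analytic, and we complexify when we use eigenvalues. Our conventions are
\[
\{q_i,p_j\}=\delta_{ij},\qquad X_f=\{\,\cdot\,,f\},\qquad \omega=\sum dq_i\wedge dp_i .
\]
A bivector $P'$ corresponds to a 2-form $\omega'$ by the rule $\{f,g\}'=\omega'(X_f,X_g)$, and
$[P,P']=0$ is equivalent to $d\omega'=0$. In particular, for any functions $r_b$ and $I_b$ the field
$Y=-\sum r_bX_{I_b}$ gives
\begin{equation}\label{triv}
P'=\mathcal L_YP=\sum_b X_{r_b}\wedge X_{I_b},\qquad \omega'=d\Bigl(\sum_b r_b\,dI_b\Bigr).
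\end{equation}
If $P'$ is a regular Poisson bivector compatible with $P$, then near a generic point $N$ has $n$
independent double eigenvalues $u_i$, and $P'du_i=u_iPdu_i$, see \cite{fp03}.

Let $I_1,\dots,I_n$ be independent functions in involution. We call the space with coordinates $I_a$
the base. Let $\xi_1,\dots,\xi_n$ be generically independent vector fields on the base, with
$[\xi_a,\xi_b]=\sum_k c_{ab}^k\xi_k$. Suppose that functions $\rho_1,\dots,\rho_n$ on $M$ satisfy
\begin{equation}\label{alg}
\{\rho_a,I_b\}=\xi_a(I_b),\qquad \{\rho_a,\rho_b\}=\sum_k c_{ab}^k(I)\,\rho_k .
\end{equation}
For $\xi=\sum f_a(I)\xi_a$ put $\rho(\xi)=\sum f_a(I)\rho_a$. The Leibniz rule gives
$\{\rho(\xi),f(I)\}=\xi(f)$ and $\{\rho(\xi),\rho(\zeta)\}=\rho([\xi,\zeta])$. So if $u_i$ are any
local coordinates on the base and $v_i=\rho(\partial/\partial u_i)$, then
$\omega=\sum dv_i\wedge du_i$.

With a $(1,1)$-tensor field $L$ on the base we associate the 1-form
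\[
\theta_L=\sum_b\rho\Bigl(L\frac{\partial}{\partial I_b}\Bigr)dI_b ,
\]
which does not depend on the choice of coordinates on the base. We call $L$ \emph{admissible} if its
eigenvalues $u_1,\dots,u_n$ are functionally independent and $L^*du_i=u_i\,du_i$. These are exactly
the Nijenhuis operators with independent eigenvalues. For a 2-form $\beta$ on the base we write
$(\iota_L\beta)(\xi,\zeta)=\beta(L\xi,\zeta)+\beta(\xi,L\zeta)$. The next lemma is a form of the
standard local theory \cite{fm17,fp03,imm00}.

\begin{lemma}\label{lift}
A closed $2$-form $\omega'$ defines a regular Poisson bivector whose traces are functions of
$I_1,\dots,I_n$ if and only if near a generic point
\[
\omega'=d\theta_L+\beta ,
\]
where $L$ is admissible and $\beta$ is a closed $2$-form on the base with $d(\iota_L\beta)=0$. In this
case $\det(N-\lambda)=\det(L-\lambda)^2$, and $P'df=PL^*df$ for every function $f(I)$.
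\end{lemma}

\begin{proof}
Let $L$ be admissible and let $\beta=\sum_{i<j}\beta_{ij}(u)\,du_i\wedge du_j$ be closed. Then
$\theta_L=\sum u_iv_i\,du_i$, and the form $d\theta_L+\beta$ defines the brackets
\[
\{u_i,u_j\}'=0,\qquad \{v_i,u_j\}'=u_i\delta_{ij},\qquad \{v_i,v_j\}'=\beta_{ij}.
\]
This gives the last two formulas. The only nontrivial Jacobi identities are those for $v_i,v_j,v_k$.
They read $\sum_{\rm cyc}u_i\partial_i\beta_{jk}=0$. Since $\beta$ is closed and
$(\iota_L\beta)_{jk}=(u_j+u_k)\beta_{jk}$, they are equivalent to $d(\iota_L\beta)=0$.

Conversely, let $P'$ be a regular Poisson bivector whose traces are functions of $I$. The eigenvalues
$u_i$ of $N$ are local coordinates on the base. Put $L=\sum u_i\,\partial/\partial u_i\otimes du_i$.
Since $P'du_i=u_iPdu_i$, the closed form $\beta=\omega'-d\theta_L$ has all the fields $X_{u_i}$ in
its kernel. Hence it is a form on the base, and the first part of the proof applies.
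\end{proof}

The functions $v_i$ are singular where the fields $\xi_a$ become dependent. The problem is to choose
$L$ so that these singularities cancel.

\subsection{Rational Calogero--Moser models}

Let $W$ be an irreducible finite Coxeter group acting on $\mathbb R^n$, with Coxeter number $h$. Sums
and products over $\alpha$ run over the positive roots, taken of unit length. The hyperplanes
$\alpha\cdot x=0$ are the mirrors, and $\Delta(x)=\prod_\alpha(\alpha\cdot x)$. Choose homogeneous
basic invariants
\[
t_1=\tfrac12|x|^2,\ t_2,\ \dots,\ t_n\qquad\text{of degrees}\qquad 2=d_1\le\dots\le d_n .
\]
We use the following classical facts \cite{bou,sol}.
\begin{itemize}\itemsep=0pt
\item We have $d_n=h$, $d_a<h$ for $a<n$, and $\deg\Delta=nh/2$. The Jacobian
$\det(\partial t/\partial x)$ is a nonzero multiple of $\Delta$.
\item A Coxeter element has an eigenvector $x_*$ with eigenvalue $e^{2\pi i/h}$ and
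$\Delta(x_*)\ne0$.
\item (Solomon's theorem.) The invariant polynomial differential forms are generated by the $t_a$ and
the $dt_a$. In particular, the fields $\xi_a=\nabla t_a$ are a basis over $\mathbb C[t]$ of the
invariant polynomial vector fields.
\end{itemize}
So the entries $g_{ab}=\nabla t_a\cdot\nabla t_b=\xi_a(t_b)$ of the matrix $g$, and the structure
functions $c_{ab}^k$, are polynomials in $t$.

The Calogero--Moser Hamiltonian is
\begin{equation}\label{cm}
H=\tfrac12|p|^2+V(q),\qquad V=\sum_\alpha\frac{\gamma_\alpha}{(\alpha\cdot q)^2},
\end{equation}
where the couplings $\gamma_\alpha$ are $W$-invariant. For this system a function or a tensor is
called \emph{polynomial} if it is polynomial in $p$ with coefficients rational in $q$. Degrees and
leading terms refer to $p$. A function has \emph{weight} $w$ if $f(q/s,sp)=s^wf(q,p)$. In terms of
$D=q\cdot p$ this means $\{D,f\}=wf$.

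There are polynomial functions $I_1=H,I_2,\dots,I_n$ in involution, with poles only on the mirrors,
such that $I_a$ has weight $d_a$ and leading term $t_a(p)$, see \cite[Section~2]{em10}. We identify the
base with the orbit space by $I_a=t_a$ and put
\[
\rho_a=\bigl\{\tfrac12|q|^2,I_a\bigr\}=q\cdot\frac{\partial I_a}{\partial p},\qquad \rho_1=D .
\]
Relations of the following kind are known, see \cite{bf10,cfs00,cfs01,woj}. We include a proof that
works for all $W$.

\begin{lemma}\label{rel}
The functions $I_a$, $\rho_a$ and the fields $\xi_a=\nabla t_a$ satisfy \eqref{alg}.
\end{lemma}

\begin{proof}
Let $f(q,p)$ be rational, without poles where $\Delta(q)\Delta(p)\ne0$, and homogeneous in $q$ of
degree $-k<0$. Then
\begin{equation}\label{decay}
p\cdot\partial_qf=0\quad\Longrightarrow\quad f=0,
\end{equation}
because $f(q,p)=f(q+sp,p)=s^{-k}f(p+q/s,p)\to0$ as $s\to\infty$. Apply this to the leading term of a
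polynomial integral of $H$ with poles only on the mirrors. We see that such an integral vanishes if
it has weight $w$ and degree less than $w$. For instance, $I_a(q,-p)=(-1)^{d_a}I_a(q,p)$.

The Jacobi identity gives $\{\rho_a,H\}=\{D,I_a\}=d_aI_a$. Hence $\{\rho_a,I_b\}-g_{ab}(I)$ is an
integral of $H$. Its weight is $d_a+d_b-2$. Both summands have degree at most $d_a+d_b-2$, and their
terms of this degree cancel. So this integral is zero, which is the first relation.

By the first relation and the Jacobi identity, $F=\{\rho_a,\rho_b\}-\sum c_{ab}^k(I)\rho_k$ commutes
with all the $I_j$. It has weight $w=d_a+d_b-4$ and contains only terms of degrees
$w+1,w-1,\dots$. The terms of degree $w+1$ cancel, since
$\{q\cdot\xi(p),q\cdot\zeta(p)\}=q\cdot[\xi,\zeta](p)$. Hence $F=0$.
\end{proof}

We represent $L$ by the matrix defined by $L^*dI_a=\sum_bL_{ab}\,dI_b$. The tensor
$\sum A_{ab}\,\xi_a\otimes dI_b$ then has the matrix $L=gA$, and
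\begin{equation}\label{thetaA}
\theta_{gA}=\sum_{a,b}A_{ab}(I)\,\rho_a\,dI_b .
\end{equation}
Following Saito \cite{saito}, put $\eta=\partial g/\partial t_n$.

\begin{proposition}\label{main}
The determinant of $\eta$ is a nonzero constant. For all couplings the trivial deformation
\begin{equation}\label{Pmain}
P'=\sum_{b=1}^nX_{r_b}\wedge X_{I_b},\qquad
r_b=\sum_{a=1}^n(\eta^{-1})_{ab}(I)\;q\cdot\frac{\partial I_a}{\partial p},
\end{equation}
is a regular Poisson bivector compatible with $P$. Its entries are polynomials in momenta of degree at
most $h$, with poles only on the mirrors. The integrals $I_a$ are in involution for both brackets,
and
\begin{equation}\label{char}
\det(N-\lambda)=\delta(I_1,\dots,I_{n-1},I_n-\lambda)^2 ,
\end{equation}
where $\delta=\det g/\det\eta$ is the discriminant of $W$.
\end{proposition}

\begin{proof}
The degree of $g_{ab}$ in $x$ is $d_a+d_b-2<2h$. Hence $g=g_0+t_n\eta$, where $g_0$ and $\eta$ depend
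only on $t'=(t_1,\dots,t_{n-1})$. The function $\det g$ is a nonzero multiple of $\Delta^2$ and has
degree $nh$. So $\det\eta$, its coefficient at $t_n^n$, is constant. At the eigenvector $x_*$ all
homogeneous invariants of positive degree less than $h$ vanish. Therefore
$t_n(x_*)^n\det\eta=\det g(x_*)\ne0$. It follows that $\eta^{-1}$ is a polynomial matrix and that
$\delta$ is monic of degree $n$ in $t_n$.

The polynomial $\delta(t)$ has no repeated factor. Indeed, a nonconstant factor is an invariant that
vanishes on some mirror, and by invariance it vanishes there to even order. Its square therefore
cannot divide $\Delta^2$. So near a generic $t'$ we have
\[
\delta=u_1\cdots u_n,\qquad u_i=t_n-\lambda_i(t'),
\]
with distinct analytic functions $\lambda_i$.

We claim that $L=g\eta^{-1}$ is admissible with eigenvalues $u_i$. The gradient of $\Delta^2$ vanishes
on the mirrors. Hence the row vector $d\delta\cdot g$, whose entries are
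$\nabla\delta\cdot\nabla t_b$, vanishes on $\{\delta=0\}$. At the point $(t',\lambda_i(t'))$ the
covector $d\delta$ is a nonzero multiple of $du_i$, and the matrix $g$ equals $g(t)-u_i\eta$. The
components of $du_i$ do not depend on $t_n$. Therefore, for all $t_n$,
\[
du_i\cdot(g-u_i\eta)=0,\qquad\text{that is,}\qquad L^*du_i=u_i\,du_i .
\]
The covectors $du_i$ are nonzero and belong to distinct eigenvalues, so they are independent. This
proves the claim.

By \eqref{triv} and \eqref{thetaA}, the bivector \eqref{Pmain} corresponds to $d\theta_L$.
Lemmas~\ref{lift} and~\ref{rel} show that it is a regular Poisson bivector and that
$\{I_a,I_b\}'=0$. They also give \eqref{char}, since
$\det(L-\lambda)=\det(g-\lambda\eta)/\det\eta$.

Finally, $\eta_{ab}$ has weight $d_a+d_b-2-h$, so $(\eta^{-1})_{ab}$ has weight $h+2-d_a-d_b$. Thus
$r_b$ has degree at most $h+1-d_b$. The leading term of $I_b$ does not depend on $q$, so all first
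derivatives of $I_b$ have degree at most $d_b-1$. Hence the entries of $P'$ have degree at most $h$.
\end{proof}

The functions $H_k=\frac1{2k}\tr N^k$ are polynomials in the $I_a$ and satisfy the Lenard relations
$P'dH_k=PdH_{k+1}$. Each $I_a$ is an algebraic function of $H_1,\dots,H_n$. The Calogero--Moser
vector field has a decomposition of the kind considered in \cite{ts13},
\begin{equation}\label{decomp}
X_H=PdH=\sum_b(\eta g^{-1})_{1b}\,P'dI_b .
\end{equation}
For a reducible group one adds the bivectors of the components. A free coordinate $q_0$, such as the
centre of mass, contributes $p_0\,\partial_{q_0}\wedge\partial_{p_0}$. So the usual system of any
number of particles on a line is covered as well.

For example, take the dihedral group of order $2m$, $m\ge3$, with $t_2=\operatorname{Re}(x_1+ix_2)^m$,
and write $J=I_2$. Then
\begin{equation}\label{gdih}
g=\begin{pmatrix}2H&mJ\\ mJ&m^2(2H)^{m-1}\end{pmatrix},\qquad
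P'=\frac1m\bigl(X_D\wedge X_J+X_{\rho_2}\wedge X_H\bigr),
\end{equation}
and the eigenvalues of $N$ are $J\pm(2H)^{m/2}$.

\subsection{Rational Ruijsenaars--Schneider model}

This is the other model for which the deformation in \cite{ts13} is irregular. Put
$\mathsf Q=\diag(q_1,\dots,q_n)$ and
\[
\mathsf L_{jk}=\frac{i\gamma\,b_jb_k}{i\gamma+q_j-q_k},\qquad
b_j=e^{p_j}\prod_{l\ne j}\Bigl(1+\frac{\gamma^2}{(q_j-q_l)^2}\Bigr)^{1/4}.
\]
The functions $J_k=\tr\mathsf L^k$ commute, and $J_1,\dots,J_n$ are independent. Ayadi and Feh\'er
\cite{af10} proved that the functions $R_k=\tr(\mathsf Q\mathsf L^k)$ satisfy
\begin{equation}\label{af}
\{R_k,J_l\}=lJ_{k+l},\qquad \{R_k,R_l\}=(l-k)R_{k+l},\qquad k,l\in\mathbb Z .
\end{equation}
Introduce two polynomials in an auxiliary variable $z$,
\[
f(z)=\det(z-\mathsf L),\qquad G(z)=\tr\bigl(\mathsf Q\mathsf L^{-1}\adj(z-\mathsf L)\bigr).
\]
Below $df(z)$ is taken at fixed $z$, and $[z^{-1}]$ is the coefficient of $z^{-1}$ in the expansion at
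infinity.

\begin{proposition}\label{rs}
The form $\omega'=d\theta$, where
\[
\theta=[z^{-1}]\,\frac{G(z)\,df(z)}{f'(z)}+\frac1nJ_1R_{-1}\,dJ_1 ,
\]
defines a regular Poisson bivector compatible with $P$. Its entries are Laurent polynomials in
$e^{p_1},\dots,e^{p_n}$. The eigenvalues of $N$ are $J_1$ and the $n-1$ critical values of $f$, and
\[
PdJ_1=P'd\ln J_1 .
\]
\end{proposition}

\begin{proof}
Let $z_j$ be the eigenvalues of $\mathsf L$. Relations \eqref{af} are the relations \eqref{alg} for the
assignment $\rho\bigl(\sum_jz_j^{k+1}\partial/\partial z_j\bigr)=R_k$. By the Cayley--Hamilton theorem
this assignment is consistent for all $k$. Summing a geometric series gives
\[
\rho\Bigl(\sum_j\frac{1}{z-z_j}\frac{\partial}{\partial z_j}\Bigr)=\frac{G(z)}{f(z)} .
\]
Let $w_1,\dots,w_{n-1}$ be the roots of $f'$, which are generically distinct. Put $u_i=f(w_i)$ and
$u_n=J_1$. For $i<n$ we have $du_i=df(z)|_{z=w_i}$. A variation of $f$ that fixes $J_1$ has degree at
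most $n-2$, so it is determined by its values at the $w_i$. Hence $u_1,\dots,u_n$ are local
coordinates on the base.

For $i<n$ the field $\partial/\partial u_i$ varies $f$ by $f'(z)/\bigl(f''(w_i)(z-w_i)\bigr)$. A common
shift of the $z_j$ does not change the critical values. Therefore
\[
\frac{\partial}{\partial u_i}=\frac1{f''(w_i)}\sum_j\frac1{w_i-z_j}\frac{\partial}{\partial z_j},\qquad
\frac{\partial}{\partial u_n}=\frac1n\sum_j\frac{\partial}{\partial z_j}.
\]
For the admissible tensor $L=\sum u_i\,\partial/\partial u_i\otimes du_i$ this gives
\[
\theta_L=\sum_{i<n}\frac{G(w_i)}{f''(w_i)}\,du_i+\frac1nJ_1R_{-1}\,dJ_1 ,
\]
which equals $\theta$ by the residue theorem. Now apply Lemma~\ref{lift}. The leading coefficient of
$f'$ is constant, so the expansion at infinity introduces no denominators. The entries of
$\mathsf L^{\pm1}$ are Laurent polynomials in the $e^{p_j}$, and hence so are the entries of $P'$.
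\end{proof}

\section{Complete solution for the Calogero--Moser models}\label{sec3}

We return to the Hamiltonian \eqref{cm} and assume in this section that all $\gamma_\alpha\ne0$. We say
that $P'$ \emph{generates the integrals} if it is a regular Poisson bivector, compatible with $P$,
whose traces commute with $I_1,\dots,I_n$. No symmetry or homogeneity of $P'$ is assumed.

\begin{proposition}\label{class}
A polynomial bivector $P'$ generates the integrals if and only if
\begin{equation}\label{gen}
P'=cP+\mathcal L_YP,\qquad Y=-\sum_b\Bigl(\sum_aA_{ab}(I)\,\rho_a+B_b(I)\Bigr)PdI_b ,
\end{equation}
where $c$ is a constant, $A_{ab}$ and $B_b$ are polynomials, the tensor $L=c+gA$ is admissible, and
the form $\beta=\sum dB_b\wedge dI_b$ satisfies $d(\iota_L\beta)=0$.
\end{proposition}

The conditions on $A$ and $B$ involve only the orbit space, so they do not depend on the couplings.
For the proof we need a classical counterpart of the invariance theorems for commuting differential
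operators, cf.\ \cite{tan04}.

\begin{lemma}\label{central}
A polynomial function $F$ that commutes with $I_1,\dots,I_n$ is a polynomial in $I_1,\dots,I_n$.
\end{lemma}

\begin{proof}
The leading term $F_0$ commutes with all $t_a(p)$, so it does not depend on $q$. It is enough to show
that $F_0(p)$ is $W$-invariant. We can then subtract a polynomial in $I$ and use induction on the
degree.

Fix a root $\alpha$ and choose orthonormal coordinates with $\alpha\cdot q=q_1$. Expand $F$ and $H$ in
Laurent series in $q_1$. Assign order $1$ to each $p_i$, order $-1$ to $q_1$, and order $0$ to
$q_2,\dots,q_n$. Let $\widehat F$ be the part of $F$ of highest order, say of order $\nu$. The part of
the Poisson bracket in $(q_1,p_1)$ preserves the total order, and the rest lowers it by one. So
$\{F,H\}=0$ implies that $\widehat F$ commutes with
\[
e=\tfrac12p_1^2+\gamma_\alpha q_1^{-2}.
\]
The coefficient in $\widehat F$ of a monomial in $p_2,\dots,p_n$ is homogeneous in $(p_1,q_1^{-1})$, of
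some degree $k$. Since it commutes with $e$, it equals $c(q_2,\dots,q_n)\,e^{k/2}$. It is polynomial in
$p_1$, and $\gamma_\alpha\neq0$, so it can be nonzero only if $k/2$ is a nonnegative integer.

Thus $\widehat F$ is a polynomial in $e,p_2,\dots,p_n$. Replacing $e$ by $p_1^2/2$ gives its part of
degree $\nu$ in momenta, which is nonzero and even in $p_1$. In particular $\deg F\ge\nu$. On the other
hand, $F_0$ has order $\deg F$, so $\deg F\le\nu$. Hence this part is $F_0$, and $F_0$ is invariant
under the reflection in $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{class}]
The bivector \eqref{gen} is polynomial and corresponds to $d\theta_L+\beta$. So the conditions are
sufficient by Lemma~\ref{lift}.

Conversely, let $P'$ be polynomial and generate the integrals. Its traces are locally functions of $I$,
so Lemma~\ref{lift} gives $\omega'=d\theta_L+\beta$ near a generic point. It remains to show that $L$
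and $\beta$ have the stated form.

\emph{Step 1: the poles of $L$ and $\beta$ lie on the discriminant.} The functions
$\{\rho_a,I_b\}'=(Lg)_{ba}$ are polynomial and depend only on $I$. By Lemma~\ref{central} the entries of
$L$ belong to $\mathbb C[I,\delta^{-1}]$. The functions
\[
\beta(X_{\rho_a},X_{\rho_b})=\{\rho_a,\rho_b\}'-d\theta_L(X_{\rho_a},X_{\rho_b})
\]
therefore become polynomial after multiplication by a power of $\delta(I)$. They are equal to
$\beta(\xi_a,\xi_b)$, so they depend only on $I$. By Lemma~\ref{central} again, the entries of $\beta$
belong to $\mathbb C[I,\delta^{-1}]$.

Define $x=x(q,p)$ locally by $t_a(x)=I_a$ and put $y_i=q\cdot\partial_px_i$. The chain rule gives
$\rho_a=y\cdot\nabla t_a(x)$, so $y_i=\rho(\partial/\partial x_i)$. Hence
\[
\theta_L=\sum_{i,j}y_i\Lambda_{ij}(x)\,dx_j ,
\]
where $\Lambda$ is the matrix of $L$ in the coordinates $x$. Both $\Lambda$ and $\beta$ are
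$W$-invariant tensor fields with entries in $\mathbb C[x,\Delta^{-1}]$.

\emph{Step 2: expansion for large momenta.} The form $\omega'$ is a finite sum of components of definite
weight. Each component is polynomial, because it is a linear combination of dilations of $\omega'$. So
in Steps 2 and 3 we may assume that the matrix $\Lambda$ and the form $\beta$ are both multiplied by
$s^d$ under $x\mapsto sx$.

Let $\Delta(q)\Delta(p)\neq0$. We have $I_a(q,sp)=s^{d_a}\bigl(t_a(p)+O(s^{-2})\bigr)$, with only even
powers of $s$ in the bracket. The implicit function theorem gives a branch of $x$ with convergent
expansions
\[
x(q,sp)=s\bigl(p+s^{-2}x^{(1)}+O(s^{-4})\bigr),\qquad y(q,sp)=q+s^{-2}y^{(1)}+O(s^{-4}).
\]
Here $x^{(1)}$ is rational and homogeneous in $q$ of degree $-2$. From $\{x_i,H\}=0$ we get
$p\cdot\partial_qx^{(1)}=\nabla V$. By \eqref{decay} this determines $x^{(1)}$, and then
$y^{(1)}=q\cdot\partial_px^{(1)}$:
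\[
x^{(1)}=\sum_\alpha\frac{\gamma_\alpha\,\alpha}{(\alpha\cdot q)^2(\alpha\cdot p)},\qquad
y^{(1)}=-\sum_\alpha\frac{\gamma_\alpha\,\alpha}{(\alpha\cdot q)(\alpha\cdot p)^2}.
\]
Put $Z=y^{(1)}\cdot\partial_q+x^{(1)}\cdot\partial_p$ and
$\Omega=d\bigl(\sum q_i\Lambda_{ij}(p)\,dp_j\bigr)$. The pull-back of $\omega'$ under $p\mapsto sp$ is
\[
s^{d+1}\Omega+s^d\beta(p)+s^{d-1}\mathcal L_Z\Omega+O(s^{d-2}).
\]
Since $\omega'$ is polynomial in $p$, so is each coefficient of this expansion. The first two
coefficients show that $\Lambda$ and $\beta$ are polynomial in $x$.

\emph{Step 3: the condition on a mirror.} Fix $\alpha$ and choose orthonormal coordinates with
$\alpha\cdot q=q_1$. The only part of $Z$ with a pole at $p_1=0$ is $\gamma_\alpha Z_1$, where
\[
Z_1=\frac1{q_1^2p_1}\frac{\partial}{\partial p_1}-\frac1{q_1p_1^2}\frac{\partial}{\partial q_1}.
\]
So the form $\mathcal L_{Z_1}\Omega=d(\iota_{Z_1}\Omega)$ has no pole at $p_1=0$. Writing
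$\partial_j=\partial/\partial p_j$, we have
\[
\iota_{Z_1}\Omega=-\sum_j\frac{\Lambda_{1j}}{q_1p_1^2}\,dp_j-\sum_i\frac{\Lambda_{i1}}{q_1^2p_1}\,dq_i
+\sum_{i,j}\frac{q_i(\partial_1\Lambda_{ij}-\partial_j\Lambda_{i1})}{q_1^2p_1}\,dp_j .
\]
For $j>1$ the coefficient of $dq_1\wedge dp_j$ in $d(\iota_{Z_1}\Omega)$ is therefore
\[
\frac{2\,\partial_j\Lambda_{11}}{q_1^2p_1}-\frac1{q_1^2}\,\partial_1\Bigl(\frac{\Lambda_{1j}}{p_1}\Bigr)
-\frac2{q_1^3}\sum_{i>1}q_i\,\frac{\partial_1\Lambda_{ij}-\partial_j\Lambda_{i1}}{p_1}.
\]
Let $i,j>1$. By invariance under the reflection, $\Lambda_{ij}$ is even in $p_1$, while $\Lambda_{1j}$
and $\Lambda_{i1}$ are odd. So the last two terms have no pole at $p_1=0$. It follows that
$\partial_j\Lambda_{11}=0$ on the mirror for all $j>1$. Since $\Lambda_{i1}=0$ there for $i>1$, we
obtain
\begin{equation}\label{mirror}
\Lambda(x)\,\alpha=c_\alpha\,\alpha\quad\text{whenever}\quad\alpha\cdot x=0,
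\end{equation}
with a constant $c_\alpha$. Summing over the weights, we see that the conclusions of Steps 2 and 3 hold
for the original $\Lambda$ and $\beta$.

\emph{Step 4: conclusion.} The matrix $\Lambda(0)$ commutes with $W$, so it is a scalar $c$. By
\eqref{mirror} all $c_\alpha$ are equal to $c$. Consider the invariant rational vector fields
$(L-c)\,\partial/\partial t_b$, which can have poles only on the mirrors. Near a generic point of the
mirror $x_1=0$, the functions $x_1^2,x_2,\dots,x_n$ are coordinates on the orbit space. So
$\partial/\partial t_b$ is a combination of $x_1^{-1}\partial_{x_1},\partial_{x_2},\dots,\partial_{x_n}$
with analytic coefficients. By \eqref{mirror} the operator $L-c$ removes the pole. Hence these fields
are polynomial, and Solomon's theorem gives
\[
(L-c)\frac{\partial}{\partial t_b}=\sum_aA_{ab}(t)\,\xi_a
\]
with polynomial $A_{ab}$. By the same theorem $\beta$ is a polynomial form in the variables $t$. It is
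closed, so $\beta=d\sum B_b\,dt_b$ with polynomial $B_b$. This proves \eqref{gen}.
\end{proof}

Condition \eqref{mirror} explains the denominators of the Magri--Marsico bracket. That bracket
corresponds to $\Lambda=\diag(x_1,\dots,x_n)$ for the permutation group. On the mirror $x_i=x_j$ its
eigenvalue in the direction of the root is $x_i$, which is not constant.

\begin{proposition}\label{degree}
The least degree in momenta of a polynomial bivector that generates the integrals is the Coxeter
number $h$.
\end{proposition}

\begin{proof}
By Proposition~\ref{class} and Lemma~\ref{lift},
\[
\det(N-c)=\bigl(\det A(I)\,\det g(I)\bigr)^2 .
\]
This function is not zero, because the eigenvalues of $N$ are not constant. Since $\det g(I)$ has degree
$nh$, the right-hand side has degree at least $2nh$. So some entry of the $2n\times2n$ matrix $N$ has
degree at least $h$, and the same is true of $P'$. The bound is attained by Proposition~\ref{main}.
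\end{proof}

For $k$ particles on a line, in the centre-of-mass frame, the least degree is thus $k$. For $E_8$ it is
$30$. Degree two, as in \eqref{Yts}, is enough only in rank one.

\section{Noncommutative integrable systems}\label{sec4}

The noncommutative integrable systems of \cite{ts13} describe three particles on a line with the
potential
\begin{equation}\label{three}
V=\frac1{(q_2-q_1)^2}\,U\Bigl(\frac{q_3-q_2}{q_2-q_1}\Bigr).
\end{equation}
They have four independent integrals for any function $U$. In the centre-of-mass frame they are the
planar systems with a potential of degree $-2$. These include all dihedral Calogero--Moser systems, and
$m=3$ gives the usual three-particle system. For the dihedral systems one can make the flow of $H$
itself bi-Hamiltonian.

\begin{proposition}\label{dihedral}
In the notation of \eqref{gdih} put $R=2H\rho_2-mJD$. Then
\[
P'=(2H)^{m-1}X_D\wedge X_H+\frac1{m^2}\,X_R\wedge X_J
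\]
is a regular polynomial Poisson bivector compatible with $P$. The eigenvalues of $N$ are $u_1=(2H)^m$
and $u_2=(2H)^m-J^2$, and
\[
PdH=P'd\Bigl(\frac{(2H)^{1-m}}{2(1-m)}\Bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{triv} and \eqref{thetaA} this bivector corresponds to $d\theta_L$, where
\[
A=\begin{pmatrix}(2H)^{m-1}&-J/m\\0&2H/m^2\end{pmatrix},\qquad
L=gA=\begin{pmatrix}u_1&0\\ mJ(2H)^{m-1}&u_2\end{pmatrix}.
\]
The rows $dH=(1,0)$ and $du_2=\bigl(2m(2H)^{m-1},-2J\bigr)$ are left eigenvectors of $L$ with
eigenvalues $u_1$ and $u_2$. So $L$ is admissible, and Lemma~\ref{lift} applies.
\end{proof}

The first summand of $P'$ is a multiple of Tsiganov's bivector. The second one uses the integral $J$,
which is not available for a general function $U$. In its place one may try to use the Casimir function
of Tsiganov's bivector,
\[
C=2H|q|^2-D^2 ,
\]
which is an integral for every potential of degree $-2$. We show that this is impossible, in any
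dimension, if $P'$ is \emph{homogeneous}, that is, if $\mathcal L_{X_D}P'$ is a constant multiple of
$P'$. Tsiganov's bivector is homogeneous, and so are those of Propositions~\ref{main}
and~\ref{dihedral}. The argument adapts the obstruction that Brouzet \cite{br93} found in terms of
action variables.

\begin{proposition}\label{nogo}
Let $H=\frac12|p|^2+V(q)$, where $V$ is analytic and homogeneous of degree $-2$ on a connected open cone
in $\mathbb R^n$, $n\ge2$. Let $P'$ be a homogeneous regular Poisson bivector compatible with $P$,
polynomial in $p$ and analytic in $q$. Then the traces $\tr N^k$ cannot all commute with both $H$
and~$C$.
\end{proposition}

\begin{proof}
Suppose that they do. Then $H$ and $C$ are locally functions of the eigenvalues $u_i$. All $u_i$ have the
same weight $w$, and $w\ne0$ because $H$ has weight $2$.

We work in the region $C>0$ and put $r=|q|$ and $\ell=\sqrt C$. Then $D=rp_r$ and
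$2Hr^2=D^2+\ell^2$, and $\ell$ depends only on the angular variables and their momenta. The commuting
functions $F_k=H^{-kw/2}\tr N^k$ commute with $D$, $H$ and $C$, and hence with $r$ and $p_r$. So they too
are functions on the angular phase space. Exactly $n-1$ of them are independent, and $\ell$ is locally a
function of them. Near a generic point of the angular phase space choose canonical coordinates
$(\psi_j,\ell_j)$, $j<n$, such that the $\ell_j$ are functions of the $F_k$ and $\ell_1=\ell$. Substituting
$r^2=(D^2+\ell^2)/2H$ in $\omega=d\ln r\wedge dD+\sum d\psi_j\wedge d\ell_j$ gives
\[
\omega=d\tau\wedge dH-d\chi\wedge d\ell+\sum_jd\psi_j\wedge d\ell_j,\qquad
\tau=\frac D{2H},\quad \chi=\arctan\frac D\ell .
\]
The traces are functions of $H$ and the $\ell_j$. Whether the $u_i$ are distinct and independent at a
point depends only on the values of the $\ell_j$. So we may apply Lemma~\ref{lift} near a point with
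$p_r=0$. We take $(H,\ell_j)$ as coordinates on the base and their conjugate variables as the functions
$\rho_a$. This gives
\[
\omega'=d\Bigl(\tau L^*dH-\chi L^*d\ell+\sum_j\psi_jL^*d\ell_j\Bigr)+\beta .
\]
The reflection $\sigma\colon p_r\mapsto-p_r$ is linear in momenta. It fixes $H,\ell_j,\psi_j$ and changes
the signs of $\tau$ and $\chi$. Hence
\[
\tfrac12(\omega'-\sigma^*\omega')=d(\tau L^*dH)-d\chi\wedge L^*d\ell-\chi\,d(L^*d\ell).
\]
Here $L^*dH=N^*dH$ and $L^*d\ell=N^*dC/2\ell$. So everything in this identity is algebraic in the
momenta, except for the factor $\chi$, which is a transcendental function of $p_r$. Therefore
$d(L^*d\ell)=0$.

In the coordinates $u_i$ this equation reads
$(u_i-u_j)\,\partial^2\ell/\partial u_i\partial u_j=0$, so $\ell=\sum f_i(u_i)$. Since $\ell$ has weight
zero and $w\neq0$, we have $\sum u_if_i'(u_i)=0$. Each summand is then a constant $c_i$, and
\[
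d\ell=\sum_ic_i\,\frac{du_i}{u_i}.
\]
Restrict this identity to a generic line $s\mapsto(q,sp)$. There $\ell$ and the $u_i$ are algebraic
functions of $s$, and $\ell$ is not constant. On their common compact Riemann surface $d\ell$ has a
multiple pole, while the right-hand side has only simple poles. This is a contradiction.
\end{proof}

Apply this to an analytic potential \eqref{three} in the centre-of-mass frame. Suppose that it admits a
homogeneous regular bivector as in Proposition~\ref{nogo} whose traces are integrals of motion. Then one
of the traces does not commute with $C$, so it is independent of $H$ and $C$. The three-particle system
then has a fifth integral polynomial in momenta. So a member of this family admits such a bivector only
if it is maximally superintegrable.

\section{Conclusion}

The deformation of \cite{ts13} is the simplest member of the family \eqref{Yintro}. For every irreducible
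finite Coxeter group this family contains a regular Poisson bivector that is polynomial in momenta and
generates the commuting integrals of the rational Calogero--Moser system. Its degree is the Coxeter
number, and for nonzero couplings no smaller degree is possible.

For these bivectors the field $X_H$ is related to $P'$ by the decomposition \eqref{decomp}. We have
obtained the stronger property $\mathcal L_{X_H}P'=0$ for the Calogero--Moser systems of rank two and for
the Ruijsenaars--Schneider Hamiltonian $J_1$, but not for the Calogero--Moser systems of rank three or
more. For bivectors that generate the integrals, Proposition~\ref{class} reduces this question to one
about the orbit space: is there a polynomial matrix $A$ such that $gA$ is admissible and the form
$(gA)^*dt_1$ is closed?

\end{document}
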